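\documentclass[11pt]{article}
\usepackage[reqno]{amsmath}
\usepackage{amssymb, amsthm, enumerate}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\def\ints{{\mathbb Z}}
\def\cH{{\mathcal H}}
\def\cP{{\mathcal P}}
\def\ba{{\bf a}}
\def\bb{{\bf b}}
\def\bc{{\bf c}}
\def\hf{\widehat{f}}
\def\hC{\widehat{C}}
\DeclareMathOperator{\val}{val}

\title{The Earliest Uniform Mixing on Cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how early the continuous-time quantum walk on a graph in the adjacency algebra of the $n$-cube can be uniform. The earliest time is $\pi/2^{n/2}$ for every even $n\geq4$, and $\pi/2^{\lceil n/4\rceil}$ for every sufficiently large odd $n$. For perfect state transfer it is $\pi/2^{\lfloor (n-1)/2\rfloor}$, for every $n\geq 3$.

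Chan obtained both phenomena at time $\pi/2^k$ in dimension $2^{k+2}-8$. For $k\geq3$, we show that the least possible dimensions are $2k$ and $2k+1$.

The odd case rests on a periodicity theorem for $01$-sequences whose Krawtchouk transforms are divisible by a high power of two. We also prove that no graph on $v\geq21$ vertices mixes uniformly before time $\pi/\sqrt v-\pi/v$.
\end{abstract}

\section{Introduction}

Let $X$ be a graph on $v$ vertices with adjacency matrix $A$. The continuous-time quantum walk on $X$ evolves by the unitary matrices $e^{-itA}$. The graph admits {\sl (instantaneous) uniform mixing} at time $\tau>0$ if every entry of $e^{-i\tau A}$ has absolute value $1/\sqrt v$, that is, if $\sqrt v\,e^{-i\tau A}$ is a complex Hadamard matrix. It has {\sl perfect state transfer} at time $\tau$ if some off-diagonal entry has absolute value one.

Moore and Russell \cite{MR} found that the $n$-cube admits uniform mixing at time $\pi/4$. Chan \cite{Chan} showed that its adjacency algebra contains faster graphs: for $k\geq2$, four distance graphs of the $(2^{k+2}-8)$-cube admit uniform mixing at time $\pi/2^k$, and certain unions of two of them have perfect state transfer at that time. Godsil and Zhan \cite{GZ} extended the mixing result to alphabets of sizes three and four. In the ternary case they also made the dimension linear in $k$, by taking all distances in a residue class modulo three.

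Fast examples are also known among general {\sl cubelike graphs}, the Cayley graphs of $\ints_2^n$. For even $n$, bent functions give uniform mixing at time $\pi/2^{n/2}$ \cite{Bent}. These graphs are strongly regular, and so fall under the classification of Godsil, Mullin and Roy \cite{GMR}, recently corrected by Kang \cite{Kang}. Tan, Feng and Cao \cite{TFC} proved that a cubelike graph cannot have perfect state transfer before time $\pi/2^{\lfloor n/2\rfloor}$, and used bent functions to attain this bound for odd $n$.

In this paper, we find all complex Hadamard matrices in the adjacency algebra of the $n$-cube. This replaces the sufficient conditions for uniform mixing in \cite{Chan,GZ} by a characterization. We then prove our main result: the earliest time at which a graph in this algebra admits uniform mixing is
\[
\begin{cases}
\pi/2^{n/2} & \text{if $n\geq4$ is even (Theorem~\ref{Thm_Even}),}\\
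\pi/2^{\lceil n/4\rceil} & \text{if $n$ is odd and sufficiently large (Theorem~\ref{Thm_Odd}).}
\end{cases}
\]
For $k\geq3$, the dimension $2^{k+2}-8$ in Chan's theorem can thus be lowered to $2k$, and we show that it can be lowered no further. If a single distance graph is required, the least dimension is $2^k+O(k)$. For perfect state transfer we find the earliest time for every $n\geq 3$; it is optimal among all cubelike graphs, and for even $n$ it sharpens the bound of \cite{TFC}.

For even $n$ there are exactly eight optimal sets of distances. Four of them give strongly regular graphs whose mixing is covered by the work cited above. What is new in this case is the classification, together with the fact that these graphs are asymptotically the fastest among all graphs of their order. For odd $n$, both the construction and the matching bound are new. That bound is the hardest part of the paper, and we do not compute how large $n$ must be for it to hold.

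We write $X_r$ for the distance-$r$ graph of the $n$-cube, and $\cH(n,2)$ for the binary Hamming scheme, whose Bose-Mesner algebra is the adjacency algebra of the $n$-cube. The graphs {\sl in $\cH(n,2)$} are the unions $X_S=\bigcup_{r\in S}X_r$ with $S\subseteq\{1,\ldots,n\}$. The weight of a binary word $\ba$ is $|\ba|$, and $\val$ is the $2$-adic valuation, with $\val(2)=1$ and $\val(0)=\infty$.

\section{A Lower Bound}

We begin with a bound that needs no symmetry. Estimating the cosine from below is a standard way to obtain quantum speed limits, see \cite{ML}. To get the right constant, we treat the largest eigenvalue separately.

\begin{theorem}\label{Thm_Speed}
If a graph on $v\geq21$ vertices admits uniform mixing at time $\tau$, then
\[
\tau\geq\frac{\pi}{\sqrt v}-\frac{\pi}{v}.
\]
\end{theorem}
\begin{proof}
Let $\theta_1\geq\cdots\geq\theta_v$ be the eigenvalues and let $d$ be the average valency. Since $\theta_1\geq d$ and $\sum_j\theta_j^2=vd$, we have $\sum_{j\geq2}\theta_j^2\leq vd-d^2\leq v^2/4$.

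The even function $\cos x+x^2/\pi$ decreases on $[0,\pi/2]$ and increases afterwards, so $\cos x\geq\pi/4-x^2/\pi$ for all real $x$. The trace of $e^{-i\tau A}$ has absolute value at most $\sqrt v$. Hence
\[
\sqrt v\geq\sum_{j=1}^v\cos(\tau\theta_j)\geq-1+\frac{\pi}{4}(v-1)-\frac{\tau^2v^2}{4\pi},
\]
which gives $(\tau v/\pi)^2\geq v-1-\frac4\pi(\sqrt v+1)$. The right-hand side is at least $(\sqrt v-1)^2$ when $\sqrt v\geq(\pi+2)/(\pi-2)$, and this holds for $v\geq21$.
\end{proof}

\section{Complex Hadamard Matrices}

Let $E_0,\ldots,E_n$ be the primitive idempotents of $\cH(n,2)$. The image of $E_s$ is spanned by the characters $\ba\mapsto(-1)^{\ba\cdot\bb}$ with $|\bb|=s$, and the eigenvalue of $X_r$ on it is
\begin{equation}\label{Eqn_Kraw}
[x^r](1+x)^{n-s}(1-x)^s=\sum_h(-2)^h\binom{n-h}{r-h}\binom sh,
\end{equation}
see Section~2 of \cite{Chan}.

The next theorem is due to Savick\'y \cite{Sav} when each $\lambda_s$ is $\pm1$, and roots of unity of $2$-power order are treated in \cite{MMPS}. The autocorrelation argument for the real case extends to arbitrary phases. We need this generality because a mixing time is not known in advance to be a rational multiple of $\pi$.

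\begin{theorem}\label{Thm_Had}
Let $n\geq2$. The matrix $W=2^{n/2}\sum_{s=0}^n\lambda_sE_s$ is a complex Hadamard matrix if and only if
\begin{enumerate}[(a)]
\item $|\lambda_s|=1$ for $s=0,\ldots,n$,
\item $\lambda_{s+2}=-\lambda_s$ for $s=0,\ldots,n-2$, and
\item $n$ is even or $\lambda_1=\pm i\lambda_0$.
\end{enumerate}
\end{theorem}
\begin{proof}
Condition (a) is equivalent to $WW^*=2^nI$, so we assume it. The entry of $W$ at two words with difference $\ba$ is
\begin{equation}\label{Eqn_Entry}
w(\ba)=2^{-n/2}\sum_{\bb}\lambda_{|\bb|}(-1)^{\ba\cdot\bb}.
\end{equation}
For a word $\bc$ of weight two,
\[
\sum_\ba|w(\ba)|^2(-1)^{\ba\cdot\bc}=\sum_\bb\lambda_{|\bb|}\overline{\lambda_{|\bb+\bc|}}
=\sum_{s=0}^{n-2}\binom{n-2}{s}|\lambda_s+\lambda_{s+2}|^2 .
\]
If $|w(\ba)|=1$ for all $\ba$, the left-hand side vanishes and (b) follows.

Now assume (a) and (b). Then $\lambda_s=\alpha(-i)^s+\beta i^s$ for scalars with $|\alpha+\beta|=|\alpha-\beta|=1$. Equivalently, $|\alpha|^2+|\beta|^2=1$ and $\alpha\overline\beta$ has real part zero. For $|\ba|=r$,
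\[
|w(\ba)|=2^{-n/2}\left|\alpha(1-i)^{n-r}(1+i)^r+\beta(1+i)^{n-r}(1-i)^r\right|=|\alpha+i^{n-2r}\beta|.
\]
This equals one when $n$ is even. When $n$ is odd, it equals one exactly when $\alpha\overline\beta$ is also real. That means $\alpha\beta=0$, or $\lambda_1=\pm i\lambda_0$.
\end{proof}

For $C\subseteq\ints_2^N$, put $\hC(\bb)=\sum_{\ba\in C}(-1)^{\ba\cdot\bb}$.

\begin{lemma}\label{Lem_Pars}
Suppose $y$ is real and $y\hC(\bb)$ is an odd integer for every $\bb$. Then there is an integer $\alpha\geq0$ such that $2^\alpha y$ and all the numbers $\hC(\bb)/2^\alpha$ are odd integers. If $N\geq2$, then $\alpha\leq N/2-1$.
\end{lemma}
\begin{proof}
The set $C$ is not empty, and $\sum_\bb\hC(\bb)(-1)^{\ba\cdot\bb}=2^N$ for $\ba\in C$. So the greatest common divisor of the $\hC(\bb)$ is a power of two, say $2^\alpha$. It is an integer combination of the $\hC(\bb)$, so $2^\alpha y$ is an integer, and the first claim follows. By Parseval's identity,
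\[
(2^N-1)4^\alpha\leq\sum_{\bb\neq{\bf 0}}\hC(\bb)^2=|C|(2^N-|C|)\leq4^{N-1}.
\]
For $N\geq2$ this gives $4^\alpha<2^{N-1}$, so $2\alpha\leq N-2$.
\end{proof}

If the sequence $f$ is defined on $\{0,\ldots,N\}$, its {\sl Krawtchouk transform} is
\[
\hf_N(s)=\sum_{r=0}^Nf(r)\,[x^r](1+x)^{N-s}(1-x)^s,\qquad\text{for $s=0,\ldots,N$}.
\]
Equivalently, $\hf_N(|\bb|)=\sum_{\ba\in\ints_2^N}f(|\ba|)(-1)^{\ba\cdot\bb}$, so Lemma~\ref{Lem_Pars} applies to the transform of a $01$-sequence.

The {\sl sequence of $X_S$} is the $01$-sequence $f$ on $\{0,\ldots,n-1\}$ with $f(r)=1$ exactly when $r+1\in S$. Let $\theta_s$ be the eigenvalue of $X_S$ belonging to $E_s$. As in \cite{GZ}, we express differences of eigenvalues in a smaller scheme. From $(1+x)-(1-x)=2x$ and $(1+x)^2-(1-x)^2=4x$ we get
\begin{equation}\label{Eqn_Diff}
\theta_s-\theta_{s+1}=2\hf_{n-1}(s)\qquad\text{and}\qquad\theta_s-\theta_{s+2}=4\hf_{n-2}(s).
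\end{equation}

\begin{corollary}\label{Cor_Crit}
Let $n\geq2$ and let $f$ be the sequence of $X_S$. Then $X_S$ admits uniform mixing at time $\tau$ if and only if, for some integer $k\geq2$, the time $\tau$ is an odd multiple of $\pi/2^k$ and one of the following holds:
\begin{enumerate}[(a)]
\item $n$ is even and $\val\hf_{n-2}(s)=k-2$ for all $s$;
\item $n$ is odd and there is $\epsilon\in\{-1,1\}$ with $\hf_{n-1}(s)\equiv\epsilon2^{k-2}\pmod{2^k}$ for all $s$.
\end{enumerate}
\end{corollary}
\begin{proof}
Put $y=4\tau/\pi$, and apply Theorem~\ref{Thm_Had} and Equation~(\ref{Eqn_Diff}) with $\lambda_s=e^{-i\tau\theta_s}$. For even $n$, uniform mixing occurs exactly when every $y\hf_{n-2}(s)$ is an odd integer. For odd $n$, it occurs exactly when the ratios $\lambda_{s+1}/\lambda_s$ all equal $i$ or all equal $-i$. This says that the numbers $y\hf_{n-1}(s)$ are odd integers, all congruent modulo four. Now use Lemma~\ref{Lem_Pars} and set $k=\alpha+2$.
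\end{proof}

The congruence in (b) is the sufficient condition used in \cite{Chan,GZ} for all $n$. For even $n$ it is stronger than necessary.

\section{The Even Cubes}

\begin{theorem}\label{Thm_Even}
For $n\geq4$, no graph in $\cH(n,2)$ admits uniform mixing before time $\pi/2^{\lfloor n/2\rfloor}$. If $n$ is even, then $X_S$ admits uniform mixing at time $\pi/2^{n/2}$ if and only if $S$ contains exactly one of $r$ and $r+2$, for each $r=1,\ldots,n-3$. There are eight such sets $S$.
\end{theorem}
\begin{proof}
Suppose $X_S$ admits uniform mixing at an odd multiple of $\pi/2^k$, and put $N=n-2$. Since $2\hf_{N}(s)=\hf_{n-1}(s)+\hf_{n-1}(s+1)$, both cases of Corollary~\ref{Cor_Crit} give
\begin{equation}\label{Eqn_Both}
\val\hf_{N}(s)=k-2,\qquad\text{for $s=0,\ldots,N$}.
\end{equation}
By Lemma~\ref{Lem_Pars}, $k\leq n/2$.

Let $n$ be even and put $F=1-2f$, so that $\widehat F_N(s)=2^N\delta_{s,0}-2\hf_N(s)$. Equation~(\ref{Eqn_Both}) holds with $k=n/2$ exactly when every $\widehat F_N(s)$ is an odd multiple of $2^{N/2}$. The mean of $\widehat F_N(|\bb|)^2$ over $\ints_2^N$ is $2^N$, so this is equivalent to $|\widehat F_N(s)|=2^{N/2}$ for all $s$. Apply Theorem~\ref{Thm_Had} and Equation~(\ref{Eqn_Entry}) in $\cH(N,2)$ with $\lambda_s=F(s)$. The last condition becomes $F(s+2)=-F(s)$ for $s=0,\ldots,N-2$, which is the stated condition on $S$. The membership of $1$, $2$ and $n$ in $S$ is free and determines $S$.
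\end{proof}

These graphs mix at time $\pi/\sqrt v$, so the leading term in Theorem~\ref{Thm_Speed} is best possible. Two of them are Cayley graphs of symmetric bent functions and two are their complements. The other four arise by adding or deleting the perfect matching $X_n$.

\begin{corollary}
For $k\geq3$, the least $n$ for which a graph in $\cH(n,2)$ admits uniform mixing at time $\pi/2^k$ is $2k$.
\end{corollary}
\begin{proof}
It remains to exclude $n\leq3$. The graph $K_2$ mixes only at odd multiples of $\pi/4$. For $n\in\{2,3\}$, Equation~(\ref{Eqn_Both}) still holds, and $|\hf_N(N)|\leq1$ forces $k=2$.
\end{proof}

For example, $X_3\cup X_4$ in $\cH(6,2)$ admits uniform mixing at time $\pi/8$. The mixing examples in \cite{Chan} are single distance graphs, and for these the dimension must be exponential in $k$. To see this we need a theorem of Kummer, see Chapter~IX of \cite{Dickson}.

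\begin{theorem}\label{Thm_Kummer}
For $0\leq R\leq N$, the binary addition of $R$ and $N-R$ produces exactly $\val\binom NR$ carries.
\end{theorem}

\begin{proposition}\label{Prop_Single}
Let $k\geq3$ and let $j$ be the least integer with $2^j\geq k+4$. Then $X_{2^k-1}$ in $\cH(2^k+2^j-4,2)$ admits uniform mixing at time $\pi/2^k$. If $n\leq2^k$, then no $X_r$ in $\cH(n,2)$ does.
\end{proposition}
\begin{proof}
Note that $3\leq j\leq k$. Put $N=2^k+2^j-6$ and $R=2^k-2$. By Corollary~\ref{Cor_Crit}(a) and Equation~(\ref{Eqn_Kraw}), it is enough to show that
\[
\val\binom NR=k-2\qquad\text{and}\qquad\val\binom{N-h}{R-h}\geq k-1-h\quad\text{for $1\leq h\leq k-2$}.
\]
Let $0\leq h\leq k-2$, so that $h+6\leq2^j$, and add $2^j-4$ to $2^k-2-h$. If $h+6\leq2^l$ and $l\leq k$, the residues of the summands modulo $2^l$ add up to at least $2^l$, so there is a carry into position $l$. For $h=0$ the carries go exactly into positions $3,\ldots,k$. For $h\geq1$ there are carries into positions $h+2,\ldots,k$, as required.

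Conversely, suppose $X_r$ in $\cH(n,2)$ admits uniform mixing at time $\pi/2^k$. Let $N$ be the even one of $n-1$ and $n-2$, and let $R=r-1$. Then $\hf_N(0)=\binom NR$ and $\hf_N(1)=(1-\frac{2R}N)\binom NR$ both have valuation $k-2$, so $\val R\geq\val N\geq1$. Thus $R$ and $N-R$ are even and are not both congruent to $2$ modulo $4$. Their addition has no carry into positions $1$ and $2$. One of its $k-2$ carries therefore goes into position $k$ or higher, and $n>N\geq2^k$.
\end{proof}

The least dimension for a single distance graph thus lies between $2^k+1$ and $2^k+2k+2$.

\section{Perfect State Transfer}

For odd $n$, the lower bound in the next theorem is due to Tan, Feng and Cao \cite{TFC}, and our example is a symmetric counterpart of their construction from bent functions.

\begin{theorem}\label{Thm_PST}
Let $n\geq3$ and $m=\lfloor(n-1)/2\rfloor$. No cubelike graph on $2^n$ vertices has perfect state transfer before time $\pi/2^m$. The graph $X_S$ has perfect state transfer at that time if
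\[
S=\begin{cases}
\{r: r\equiv1\text{ or }2\pmod 4\}&\text{for odd $n$},\\
\{r: r\equiv1\pmod 4\}&\text{for even $n$}.
\end{cases}
\]
\end{theorem}
\begin{proof}
Consider the cubelike graph with connection set $C$. The $({\bf 0},\ba)$-entry of $e^{-i\tau A}$ is the mean of the numbers $e^{-i\tau\hC(\bb)}(-1)^{\ba\cdot\bb}$, so it has absolute value one exactly when these numbers are all equal. Suppose this happens for some $\ba\neq{\bf 0}$. After a change of basis, $\ba=(0,\ldots,0,1)$. Let $C_1=\{\bc\in\ints_2^{n-1}:(\bc,1)\in C\}$. Since $\hC(\bb,0)-\hC(\bb,1)=2\widehat{C_1}(\bb)$, each $2\tau\widehat{C_1}(\bb)/\pi$ is an odd integer. By Lemma~\ref{Lem_Pars}, $\tau$ is an odd multiple of $\pi/2^{\alpha+1}$ with $\alpha+1\leq m$.

For $X_S$, take $\ba=(1,\ldots,1)$ and $N=n-1$. By Equation~(\ref{Eqn_Diff}), it suffices to show that $\val\hf_N(s)=m-1$ for all $s$. If $n$ is odd, then $N=2m$ and $f(r+2)=1-f(r)$, and this was shown in the proof of Theorem~\ref{Thm_Even}. If $n$ is even, then $N=2m+1$ and
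\[
\hf_N(s)=\frac14\sum_{\xi^4=1}(1+\xi)^{N-s}(1-\xi)^s=2^{2m-1}(\delta_{s,0}+\delta_{s,N})\pm2^{m-1}.\qedhere
\]
\end{proof}

When $n\leq2$, the set $C_1$ has a character sum of absolute value at most one, so $\alpha=0$. This gives the following.

\begin{corollary}
For $k\geq2$, the least $n$ for which a graph in $\cH(n,2)$ has perfect state transfer at time $\pi/2^k$ is $2k+1$.\qed
\end{corollary}

\section{Periodic Sequences}

In this section we show that a $01$-sequence is periodic if its Krawtchouk transform is divisible by $2^{\kappa N}$, for a fixed $\kappa>0$. The hypothesis makes the high differences of the sequence $2$-adically small. Sequences whose high differences vanish were studied by von zur Gathen and Roche \cite{GR}, from whom we take the idea of reducing modulo large primes. See \cite{SW} for recent work on their problem, and \cite{Sun} for degrees modulo a fixed integer. In our setting only congruences modulo a power of two are given, so we must first produce exact relations.

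Let $Tg(r)=g(r+1)$ and $\Delta=T-1$. For $0\leq a\leq N-t$, the polynomial
\[
2^{N-t}x^a(x-1)^t=2^{N-t-a}(2x)^a(x-1)^t
\]
is an integer combination of the polynomials $(1+x)^{N-s}(1-x)^s$, because $2$ and $2x$ are the sum and the difference of $1+x$ and $1-x$. Applying the linear map $x^r\mapsto f(r)$ gives
\begin{equation}\label{Eqn_Delta}
\val\Delta^tf(a)\geq\min_s\val\hf_N(s)-(N-t),\qquad\text{for $0\leq a\leq N-t$}.
\end{equation}

Call an integer sequence $g$ on $\{0,\ldots,N\}$ {\sl $\ell$-smooth} if $2^\ell$ divides $\Delta^tg(a)$ whenever $t\geq N-\ell$ and $0\leq a\leq N-t$.

The next two lemmas share the following setting. We fix $\delta>0$. The integer $N$ is sufficiently large in terms of $\delta$, the integer $m$ satisfies $\delta N\leq m\leq N/3$, and
\[
g:\{0,\ldots,N\}\to\{-1,0,1\}
\]
is $3m$-smooth and not identically zero. We extend $g$ by zero to $\ints$. Put $M=N-m$. The {\sl windows} of $g$ are the vectors
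\[
w_r=\bigl(g(r),g(r+1),\ldots,g(r+m)\bigr),\qquad\text{for $r=0,\ldots,M$}.
\]

\begin{lemma}\label{Lem_Rel}
There are positive constants $H$ and $c$, depending only on $\delta$, with the following property. There exist a nonzero window $w_u$, integers $b_{-H},\ldots,b_H$ with $b_0\neq0$, and a set $\cP\subseteq\{1,\ldots,N\}$ of size at least $cN/\log N$, such that
\begin{equation}\label{Eqn_Rel}
\sum_{j=-H}^Hb_j\,g(u+a+jp)=0,\qquad\text{for $0\leq a\leq m$ and $p\in\cP$}.
\end{equation}
\end{lemma}
\begin{proof}
Choose $\sigma\in(0,\delta)$, depending only on $\delta$, so small that $d=\lfloor\sigma N\rfloor$ satisfies $N^2\binom Nd\leq2^{\delta^2N}$ for all large $N$. Note that $d\leq m$. Let $Y=\{r:w_r\neq0\}$, which is not empty. Let $B$ be the matrix with entries
\[
B_{(h,a),r}=\binom rh g(r+a),\qquad\text{for $0\leq h\leq d$, $0\leq a\leq m$ and $r\in Y$}.
\]

We first show that $B$ has nullity at least $\delta|Y|/2$. For $0\leq h\leq2m$ and $0\leq a\leq m$, smoothness gives
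\[
\sum_{r=0}^M(-1)^{M-r}\binom Mr\binom rh g(r+a)=\binom Mh\Delta^{M-h}g(a+h)\equiv0\pmod{2^{3m}}.
\]
Hence, for every integer-valued polynomial $Q$ of degree at most $2m$,
\begin{equation}\label{Eqn_Q}
\sum_{r\in Y}(-1)^r\binom MrQ(r)g(r+a)\equiv0\pmod{2^{3m}}.
\end{equation}

The set $\{0,\ldots,M\}$ is covered by at most $(N+1)/(m+1)\leq1/\delta$ blocks of $m+1$ consecutive integers. So some block $I$ has $|Y\cap I|\geq\delta|Y|$. For $u\in Y\cap I$, Newton's interpolation formula gives an integer-valued polynomial $Q_u$ of degree at most $m$ that is one at $u$ and zero on the rest of $I$. Take $Q(r)=\binom rhQ_u(r)$ in Equation~(\ref{Eqn_Q}), for $h=0,\ldots,d$. We find that $\binom Mu$ times column $u$ of $B$ is congruent, modulo $2^{3m}$, to an integer combination of the columns indexed by $Y\setminus I$.

Let $2^e$ be the largest power of two not exceeding $N$. By Theorem~\ref{Thm_Kummer}, $\val\binom Mu\leq e$. As odd numbers are invertible modulo $2^{3m}$, we can write
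\[
2^eB=B'+2^{3m}B''
\]
with integer matrices $B'$ and $B''$, where $B'$ has rank at most $(1-\delta)|Y|$. Let $\rho$ be the rank of $B$, and take a nonzero $\rho\times\rho$ minor of $2^eB$. Expanding it by linearity in the columns shows that its valuation is at least $3m(\rho-(1-\delta)|Y|)$. Since $\rho\leq|Y|\leq N$, its absolute value is at most
\[
\rho!\left(N\binom Nd\right)^\rho\leq2^{\delta^2N|Y|}.
\]
Using $m\geq\delta N$, we get $\rho\leq(1-\delta)|Y|+\delta|Y|/3$, which proves the bound on the nullity.

Now let $p$ be a prime with $d/2<p\leq d$. The kernel of $B$ modulo $p$ also has dimension at least $\delta|Y|/2$. So there are at least $\delta|Y|/2$ indices $u\in Y$ for which some vector $z$ in this kernel has $z_u\not\equiv0$. Call such a pair $(u,p)$ {\sl good}. The polynomial $1-(r-u)^{p-1}$ is an integer combination of the $\binom rh$ with $h\leq d$. Taking the same combination of the rows of $B$ gives
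\[
\sum_{r\in Y,\ r\equiv u\ (\mathrm{mod}\ p)}z_rw_r\equiv0\pmod p.
\]
The indices in this sum have the form $u+jp$ with $|j|\leq H$, where $H=\lceil3/\sigma\rceil$. Every minor formed from these windows has absolute value at most $(2H+1)!$, which is less than $p$. So each subset of them has the same rank over $\mathbb Q$ as modulo $p$, and $w_u$ lies in the rational span of the others. By Cramer's rule, Equation~(\ref{Eqn_Rel}) holds for this $u$ and $p$, with integers $|b_j|\leq(2H)!$ and $b_0\neq0$.

By averaging, some $u\in Y$ forms a good pair with at least a fraction $\delta/2$ of the primes in $(d/2,d]$. The number of possible vectors $(b_j)$ is bounded in terms of $\delta$. By the prime number theorem, one of them serves for at least $cN/\log N$ primes.
\end{proof}

We now remove the terms with $j\neq0$ from Equation~(\ref{Eqn_Rel}) by repeated differencing. The differences are chosen as in the usual proof of Szemer\'edi's cube lemma.

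\begin{lemma}\label{Lem_Window}
Some nonzero window of $g$ has a period of at most $(\log N)^K$, where $K$ depends only on $\delta$.
\end{lemma}
\begin{proof}
Suppose $\cP\subseteq\{1,\ldots,N\}$ has at least $\eta N\geq2$ elements. There are at least $\eta N/2$ gaps between consecutive elements, and at most $\eta N/4$ of them exceed $4/\eta$. So there is a positive integer $h\leq4/\eta$ for which $\cP'=\cP\cap(\cP-h)$ has at least $\eta^2N/16$ elements.

Suppose also that functions $\phi_j$ on $\ints$ satisfy
\[
\sum_j\phi_j(a+jp)=0,\qquad\text{for $a\in I$ and $p\in\cP$},
\]
where $I$ is an interval. Fix $l\neq0$, and subtract this identity at $(a,p)$ from the identity at $(a-lh,p+h)$. We obtain an identity of the same form for $a\in I\cap(I+lh)$ and $p\in\cP'$, in which $\phi_j$ is replaced by $(T^{(j-l)h}-1)\phi_j$. In particular, the term with $j=l$ disappears.

Start from Equation~(\ref{Eqn_Rel}), with $\phi_j(x)=b_jg(u+x)$ and $\eta=c/\log N$. Perform this step once for each $l$ with $0<|l|\leq H$, and call the difference used $h_l$. Throughout these $2H$ steps, $1/\eta$ and the $h_l$ are bounded by a fixed power of $\log N$, so the last set $\cP$ is not empty. Only the term with $j=0$ remains, and
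\[
\prod_{0<|l|\leq H}(T^{-lh_l}-1)\,g(u+a)=0
\]
whenever all the arguments of $g$ involved lie in $[u,u+m]$.

Thus the finite sequence $w_u$ satisfies the linear recurrence with characteristic polynomial $\prod_l(x^{|l|h_l}-1)$. This polynomial divides $(x^P-1)^{2H}$, where $P=\prod_l|l|h_l\leq(\log N)^K$. So along each residue class modulo $P$, the entries of $w_u$ are the values of a polynomial of degree less than $2H$. Each class contains more than $6H$ entries, and they take at most three values. The polynomials are therefore constant, and $w_u$ has period $P$.
\end{proof}

\begin{theorem}\label{Thm_Per}
Let $0<\kappa\leq1$ and let $N$ be sufficiently large in terms of $\kappa$. Suppose $f:\{0,\ldots,N\}\to\{0,1\}$ satisfies
\[
\val\hf_N(s)\geq\kappa N,\qquad\text{for $s=0,\ldots,N$}.
\]
Then $f$ has period $2D$, for some power of two $D$ with $1\leq D\leq1/\kappa$.
\end{theorem}
\begin{proof}
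Put $m=\lfloor\kappa N/8\rfloor$ and $\delta=\kappa/9$. By Equation~(\ref{Eqn_Delta}), $f$ is $4m$-smooth. Hence, for $1\leq P\leq m$, the sequence $(T^P-1)f$ on $\{0,\ldots,N-P\}$ is $3m$-smooth, and Lemma~\ref{Lem_Window} applies to it unless it is zero.

Let $P_0=1$. If $g_j=(T^{P_j}-1)f$ is not zero, choose $u_j$ and $Q_j\leq(\log N)^K$ such that the restriction of $g_j$ to $[u_j,u_j+m]$ is nonzero and has period $Q_j$. Then put $P_{j+1}=P_jQ_j$. We run this process for at most $\lceil2/\delta\rceil+2$ steps, so every $P_j$ is bounded by a fixed power of $\log N$.

On $[u_j,u_j+m]$, the sequence $f$ satisfies the recurrence with characteristic polynomial $(x^{P_j}-1)(x^{Q_j}-1)$, which divides $(x^{P_{j+1}}-1)^2$. An arithmetic progression of three or more terms in $\{0,1\}$ is constant, so $f$ has period $P_{j+1}$ on this interval. For $l>j$, it follows that $g_l$ vanishes on $[u_j,u_j+m-P_l]$. But $g_l$ has no $Q_l$ consecutive zeros in $[u_l,u_l+m]$. Therefore $|u_j-u_l|>m/2\geq\delta N/2$. At most $2/\delta+1$ points of $[0,N]$ can be this far apart, so the process reaches some $g_j=0$. That is, $f$ has a period $P$ bounded by a fixed power of $\log N$.

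Extend $f$ to $\ints$ with period $P$. The sequence $\Delta^{N-4m}f$ is even on $\{0,\ldots,4m\}$, hence everywhere. If $2^b\geq N$, then $(T^{2^b}-1)f\equiv\Delta^{2^b}f\equiv0\pmod2$, so $f$ has period $2^b$. The least period of $f$ is therefore a power of two dividing $P$. If $f$ is constant, we take $D=1$. Otherwise let the least period be $2D$.

The sequence $G=(T^D-1)f$ takes an odd value and satisfies $T^DG=-G$. In the ring $\ints[x]/(x^D+1)$, the element $(x-1)^D$ is twice a unit. So for each $q\geq0$, some value of $\Delta^{qD}G$ has valuation exactly $q$. Take $q=\lfloor N/D\rfloor-2$, so that $2D\leq N-qD<3D$. By Equation~(\ref{Eqn_Delta}) and periodicity, all values of $\Delta^{qD}f$, and hence of $\Delta^{qD}G$, have valuation at least $\kappa N-3D$. Thus
\[
\frac1D\geq\kappa-\frac{3D}N\geq\kappa-\frac{3P}{N}.
\]
Since $D$ is an integer and $P/N$ tends to zero, $D\leq1/\kappa$ for large $N$.
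\end{proof}

\section{The Odd Cubes}

We evaluate the transform of a periodic sequence with roots of unity, as is done for period three in \cite{GZ}. Let $D\geq2$ be a power of two and let the $01$-sequence $f$ have period $2D$. Fourier inversion gives
\begin{equation}\label{Eqn_Fourier}
2\hf_N(s)=\frac1D\sum_{\xi^{2D}=1}\beta_\xi(1+\xi)^{N-s}(1-\xi)^s,
\qquad\text{where}\quad\beta_\xi=\sum_{r=0}^{2D-1}f(r)\xi^{-r}.
\end{equation}

Let $\zeta=e^{i\pi/D}$. The prime $2$ is totally ramified in $\ints[\zeta]$, so $\val$ extends uniquely to this ring, and $\val(1\pm\zeta)=1/D$. The number $\mu=(1-\zeta)/(1+\zeta)$ is a unit with $\val(\mu-1)=1-1/D$. For $z\in\ints[\zeta]$, let $\langle z\rangle$ be the coefficient of $1$ when $z$ is written in the basis $1,\zeta,\ldots,\zeta^{D-1}$. The trace of $z$ is $D\langle z\rangle$.

Suppose $f$ does not have period $D$. Then $\beta_\zeta$ is nonzero and has coefficients in $\{-1,0,1\}$, so $\val\beta_\zeta\leq1-1/D$. Define the integer $\alpha$ and the element $\gamma\in\ints[\zeta]$ by
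\[
\beta_\zeta(1+\zeta)^N=2^\alpha\gamma\qquad\text{and}\qquad0\leq\val\gamma<1,
\]
and put $y_s=\langle\gamma\mu^s\rangle$. Note that
\begin{equation}\label{Eqn_Alpha}
\alpha=N/D+\val\beta_\zeta-\val\gamma.
\end{equation}

\begin{lemma}\label{Lem_Main}
For $s=0,\ldots,N$, we have $\val\bigl(2\hf_N(s)-2^\alpha y_s\bigr)\geq2N/D-\log_2D$.
\end{lemma}
\begin{proof}
The primitive $2D$-th roots of unity contribute $2^\alpha y_s$ to Equation~(\ref{Eqn_Fourier}). Every other $\xi$ has $\val(1\pm\xi)\geq2/D$.
\end{proof}

When $D=4$, we have
\[
\mu=-\zeta+\zeta^2-\zeta^3,\qquad\mu^2=-3+2\zeta-2\zeta^3,\qquad\mu^3=5\zeta-7\zeta^2+5\zeta^3
\]
and $\mu^4+6\mu^2+1=0$. Writing $\gamma=c_0+c_1\zeta+c_2\zeta^2+c_3\zeta^3$, we get
\begin{equation}\label{Eqn_y}
\begin{aligned}
y_0&=c_0, &\qquad y_2-y_0&=-4c_0+2(c_1-c_3),\\
y_1&=c_1-c_2+c_3, & y_3-y_1&=8c_2-6(c_1+c_3),
\end{aligned}
\end{equation}
and $y_{s+4}=-6y_{s+2}-y_s$.

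\begin{theorem}\label{Thm_Odd}
For every odd $n\geq15$, some graph in $\cH(n,2)$ admits uniform mixing at time $\pi/2^{\lceil n/4\rceil}$. For every sufficiently large odd $n$, no graph in $\cH(n,2)$ admits uniform mixing earlier.
\end{theorem}
\begin{proof}
Let $N=n-1$ and $D=4$. If $N\equiv2\pmod4$, let $f$ be the indicator of one residue class $j$ modulo $8$. If $N\equiv0\pmod4$, let it be the indicator of the two classes $j$ and $j+2$. Then $\beta_\zeta$ is $\zeta^{-j}$ or $\zeta^{-j}(1-i)$, respectively. In both cases $\val\gamma=1/2$ and $\alpha=\lfloor N/4\rfloor=\lceil n/4\rceil-1$. Hence $\gamma$ is congruent to $1+\zeta^2$ or $\zeta(1+\zeta^2)$ modulo $2$.

By changing $j$ we can multiply $\gamma$ by any power of $\zeta$. So we may assume that $c_0,c_2$ are odd and $c_1,c_3$ are even. By Equation~(\ref{Eqn_y}), $y_0$ and $y_1$ are odd, and $y_2\equiv y_0$ and $y_3\equiv y_1$ modulo $4$. Replacing $\gamma$ by $\zeta^2\gamma$ changes its coefficients to $(-c_2,-c_3,c_0,c_1)$. This preserves their parities and changes $y_1-y_0$ by $2c_2-2c_3\equiv2\pmod4$. So for a suitable $j$ there is $\epsilon\in\{-1,1\}$ with $y_s\equiv\epsilon\pmod4$ for $s=0,1,2,3$, and then for all $s$ by the recurrence. For $N\geq14$ we have $N/2-2\geq\alpha+2$, and Lemma~\ref{Lem_Main} gives
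\[
\hf_N(s)\equiv\epsilon2^{\alpha-1}\pmod{2^{\alpha+1}},\qquad\text{for $s=0,\ldots,N$}.
\]
By Corollary~\ref{Cor_Crit}, the graph with sequence $f$ admits uniform mixing at time $\pi/2^{\alpha+1}$, as claimed.

Now let $n$ be large, and suppose a graph with sequence $f$ mixes earlier. By Corollary~\ref{Cor_Crit}, there are $k>\lceil n/4\rceil$ and $\epsilon\in\{-1,1\}$ such that
\begin{equation}\label{Eqn_Odd}
2\hf_N(s)\equiv\epsilon2^{k-1}\pmod{2^{k+1}},\qquad\text{for $s=0,\ldots,N$}.
\end{equation}
Theorem~\ref{Thm_Per} with $\kappa=1/5$ shows that $f$ has period $8$. If $f$ had period $4$, then only $\xi=\pm i$ would contribute to Equation~(\ref{Eqn_Fourier}) for $0<s<N$. This gives $\hf_N(3)=-\hf_N(1)$, contrary to Equation~(\ref{Eqn_Odd}). So Lemma~\ref{Lem_Main} applies with $D=4$. By Equation~(\ref{Eqn_Alpha}), $\alpha\leq\lfloor(N+3)/4\rfloor\leq\lceil n/4\rceil\leq k-1$, and since $N$ is large,
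\[
2\hf_N(s)\equiv2^\alpha y_s\pmod{2^{\alpha+3}}.
\]

Suppose $k\geq\alpha+2$. Then the $y_s$ are even and congruent to each other modulo $8$. By Equation~(\ref{Eqn_y}), $c_0$ is even and $4$ divides both $c_1-c_3$ and $c_1+c_3$. So $c_1$ and $c_3$ are even, and so is $c_2$, because $y_1$ is even. This contradicts $\val\gamma<1$.

Therefore $k=\alpha+1$ and $y_s\equiv\epsilon\pmod4$ for all $s$. By Equation~(\ref{Eqn_y}), $c_0$ is odd, $c_1\equiv c_3\pmod2$ and $c_2$ is odd. So $\gamma\equiv(1+\zeta^2)(1+c_1\zeta)\pmod2$ and $\val\gamma\geq1/2$. Equation~(\ref{Eqn_Alpha}) now gives $\alpha\leq N/4+3/4-1/2=n/4$. As $n$ is odd, $k=\alpha+1\leq\lceil n/4\rceil$, a contradiction.
\end{proof}

For example, $X_3\cup X_{11}$ in $\cH(15,2)$ admits uniform mixing at time $\pi/16$. The same tools determine every exponential rate at which mixing times can decrease.

\begin{corollary}
Consider the pairs $(n,k)$ for which some graph in $\cH(n,2)$ admits uniform mixing at time $\pi/2^k$. The limits of $k/n$ along sequences of such pairs with $n\to\infty$ are exactly $0$ and $\frac12,\frac14,\frac18,\ldots$
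\end{corollary}
\begin{proof}
Let $N$ be the even one of $n-1$ and $n-2$, and suppose $k/n\to c>0$. By Corollary~\ref{Cor_Crit} and Theorem~\ref{Thm_Per}, we may pass to a subsequence on which the least period of $f$ on $\{0,\ldots,N\}$ is a fixed power of two. Since $\hf_N(1)\neq0$, this period is $2D$ with $D\geq2$. Theorem~\ref{Thm_Per} gives $D\leq1/\kappa$ for every positive $\kappa<c$, and Lemma~\ref{Lem_Main} gives $k\geq N/D-O(1)$. Hence $c=1/D$.

The $n$-cubes give the limit $0$, and Theorem~\ref{Thm_Even} gives $1/2$. For $D\geq4$, take $n\equiv4\pmod D$ and $N=n-2$. Let $f$ be the indicator of a residue class modulo $2D$, chosen so that $\langle\gamma\rangle$ is odd. Here $\val\gamma=2/D$, so $\gamma\mu\equiv\gamma\pmod2$ and every $y_s$ is odd. For large $n$, Lemma~\ref{Lem_Main} and Corollary~\ref{Cor_Crit}(a) give uniform mixing with $k=\lfloor N/D\rfloor+1$.
\end{proof}

\begin{thebibliography}{99}

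\bibitem{Chan} A.~Chan, Complex Hadamard matrices, instantaneous uniform mixing and cubes, {\em Algebraic Combinatorics} 3 (2020), 757--774; arXiv:1305.5811.

\bibitem{Dickson} L.~E.~Dickson, {\em History of the Theory of Numbers, Vol.~I}, Chelsea, New York, 1966.

\bibitem{GR} J.~von zur Gathen and J.~R.~Roche, Polynomials with two values, {\em Combinatorica} 17 (1997), 345--362.

\bibitem{GMR} C.~Godsil, N.~Mullin and A.~Roy, Uniform mixing and association schemes, {\em Electron. J. Combin.} 24(3) (2017), P3.22.

\bibitem{GZ} C.~Godsil and H.~Zhan, Uniform mixing on Cayley graphs, {\em Electron. J. Combin.} 24(3) (2017), P3.20.

\bibitem{Kang} M.~Kang, Moment methods for uniform average mixing on strongly regular graphs, arXiv:2610.10017 (2026).

\bibitem{ML} N.~Margolus and L.~B.~Levitin, The maximum speed of dynamical evolution, {\em Physica D} 120 (1998), 188--195.

\bibitem{MMPS} T.~Martinsen, W.~Meidl, A.~Pott and P.~St\u anic\u a, On symmetry and differential properties of generalized Boolean functions, in {\em Arithmetic of Finite Fields (WAIFI 2018)}, Springer, 2018.

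\bibitem{MR} C.~Moore and A.~Russell, Quantum walks on the hypercube, in {\em Randomization and Approximation Techniques in Computer Science}, Springer, 2002, 164--178.

\bibitem{Sav} P.~Savick\'y, On the bent Boolean functions that are symmetric, {\em European J. Combin.} 15 (1994), 407--410.

\bibitem{Sun} X.~Sun, Y.~Sun, J.~Wang, K.~Wu, Z.~Xia and Y.~Zheng, On the degree of Boolean functions as polynomials over $\ints_m$, in {\em Proceedings of ICALP 2020}.

\bibitem{SW} X.~Sun and C.~Wang, Degree lower bounds for symmetric Boolean functions: breaking the prime-gap barrier, arXiv:2611.26446 (2026).

\bibitem{TFC} Y.~Tan, K.~Feng and X.~Cao, Perfect state transfer on abelian Cayley graphs, {\em Linear Algebra Appl.} 563 (2019), 331--352.

\bibitem{Bent} Uniform mixing on integral abelian Cayley graph, preprint, arXiv:1911.07495 (2019).

\end{thebibliography}
\end{document}
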